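\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\twr}{\operatorname{twr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of the Mubayi--Suk bounds for the\\ Erd\H os--Hajnal hypergraph Ramsey problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r_k(k+1,t;n)$ be the least $N$ such that, however the $k$-subsets of an $N$-set are colored red and blue, some $k+1$ points span at least $t$ red sets or some $n$ points span only blue sets. Mubayi and Suk determined the tower growth rate of this function for $4\le t\le k-2$. We give a short, self-contained proof of their upper and lower bounds, in the form
$$\twr_{t-1}(c\,n^{k-t+1})\le r_k(k+1,t;n)\le \twr_{t-1}(c'n^{k-t+1}\log n).$$
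One coloring, defined by the parities of subtree sizes in a binary tree, replaces their two stepping-up constructions and the accompanying case analysis. It works for both parities of $k-t$.
\end{abstract}

\section{Introduction}

Consider a red/blue coloring of the $k$-subsets, or \emph{edges}, of $[N]=\{1,\ldots,N\}$. A set of vertices is \emph{blue} if all the edges inside it are blue. Ramsey's theorem says that for large $N$ there is a large blue set unless the red edges are dense somewhere. The bounds involve the tower function, given by $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Upper bounds of this type come from the argument of Erd\H os and Rado~\cite{ER}, and lower bounds from the stepping-up method of Erd\H os, Hajnal and Rado~\cite{EHR}.

Erd\H os and Hajnal~\cite{EH} asked how the height of the tower depends on the number of red edges that is demanded. We consider their question for sets of $k+1$ vertices.

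\begin{definition}
For $2\le t\le k+1$ and $n\ge k$, we write $r_k(k+1,t;n)$ for the least $N$ such that each red/blue coloring of $\binom{[N]}{k}$ has a blue $n$-set or a $(k+1)$-set containing at least $t$ red edges.
\end{definition}

They predicted that every additional red edge costs one exponential.

\begin{conjecture}[Erd\H os--Hajnal~\cite{EH}]
If $2\le t\le k$ are fixed, then $r_k(k+1,t;n)=\twr_{t-1}(n^{\Theta(1)})$.
\end{conjecture}

Erd\H os and Hajnal proved the upper bound, and the lower bound for $t\le3$. The main theorem of Mubayi and Suk~\cite[Theorem 3]{MS} covers $4\le t\le k-2$. It states that
\begin{equation}\label{ms}
\twr_{t-1}(c\,n^{\alpha})\le r_k(k+1,t;n)\le\twr_{t-1}(c'n^{k-t+1}\log n),
\end{equation}
where $\alpha=k-t+1$ if $k-t$ is even and $\alpha=(k-t+1)/2$ if $k-t$ is odd. Mubayi, Suk and Zhu~\cite{MSZ} later settled $t=k-1$. The case $t=k\ge4$ appears to be open.

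Two recent papers sharpen (\ref{ms}). Extending a theorem of Fox and He~\cite{FH}, both Mulrenin and Pohoata~\cite[Theorem 1.3]{MP} and Bai, Hu, Liu and Wang~\cite[Theorem 1.3]{BHLW} used hypergraph containers to show that, for fixed $k\ge3$,
\begin{equation}\label{log}
r_k(k+1,3;n)\ge 2^{\Omega(n^{k-2}\log n)}.
\end{equation}
The latter authors also removed the loss for odd $k-t$, by adding a stepping-up lemma for $t=4$ and odd $k$~\cite[Lemma 1.4]{BHLW}. Both papers rely on~\cite{MS} for the other stepping-up steps and for the upper bound.

Here we prove (\ref{ms}) from scratch, with the larger exponent in both cases.

\begin{theorem}\label{main}
Let $4\le t\le k-2$. There are $c,c'>0$, depending only on $k$ and $t$, such that for all sufficiently large $n$,
$$\twr_{t-1}(c\,n^{k-t+1})\le r_k(k+1,t;n)\le\twr_{t-1}(c'n^{k-t+1}\log n).$$
\end{theorem}

\noindent{\bf Remarks.}

$\bullet$ The bounds are known, and our contribution is the proof. The heart of~\cite{MS} is the count of red edges in a $(k+1)$-set. It follows inequalities along ``zigzag'' sequences, in cases that depend on $t$, on the parity of $k$ and on the positions of the omitted vertices. A second coloring is needed when $t=4$ and $k$ is odd. We view a $k$-set as the set of leaves of a binary tree, and color it red whenever all its proper subtrees with more than one leaf have an even number of leaves. The count then reduces to the fact that deleting a leaf changes the parity of exactly the subtrees that contain it.

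$\bullet$ For even $k$ our coloring is that of~\cite{MS}, described differently, and only the analysis changes. For odd $k$ it differs from theirs. We know \cite[Lemma 1.4]{BHLW} only from its statement, and claim no priority for the coloring in that case. Trees and combs are an established language for stepping up; see Reiher, R\"odl, Sales, Sames and Schacht~\cite{RRSSS}. He, Nie, Wigderson and Yu~\cite{HNWY} treat general colorings built from combs and a family of tree shapes, and ours has this form.

$\bullet$ The upper bound in~\cite{MS} uses an on-line Ramsey game and an adaptation of a theorem of Conlon, Fox and Sudakov~\cite{CFS}. We use one pigeonhole process with two labelings.

$\bullet$ If our induction for the lower bound is started from (\ref{log}) instead of Theorem~\ref{base} below, it gives the sharp estimate $\twr_{t-1}(\Theta(n^{k-t+1}\log n))$ of~\cite[Theorem 1.5]{BHLW}. The proof of Theorem~\ref{main} does not use (\ref{log}).

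\medskip
Throughout, $n\ge k$, and we write $X-x$ for $X\setminus\{x\}$.

\section{The upper bound}

As in~\cite{MS}, we keep track of one particular red edge. Call a $(k+1)$-set $Y\subset[N]$ \emph{$t$-red} if it contains at least $t$ red edges and $Y-\max Y$ is one of them. Let $f_k(t,n)$ be the least $N$ that forces a $t$-red set or a blue $n$-set. Clearly $r_k(k+1,t;n)\le f_k(t,n)$.

We use the selection process of Erd\H os and Rado~\cite{ER}. Let $q\ge2$ and $U_0=[q^m]$. At step $i=1,\ldots,m$, put $v_i=\min U_{i-1}$, give each other element of $U_{i-1}$ one of at most $q$ labels, and let $U_i$ be a largest class of equally labeled elements. Its label \emph{wins} step $i$. Since $\lceil (q^j-1)/q\rceil=q^{j-1}$ for $j\ge1$, we have $|U_i|\ge q^{m-i}$. So we may put $v_{m+1}=\min U_m$. Then $v_1<\cdots<v_{m+1}$, and
\begin{equation}\label{win}
\text{for all $j>i$, the vertex $v_j$ receives the winning label at step $i$.}
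\end{equation}

\begin{theorem}\label{up3}
If $k\ge3$ and $m=n+\binom{n}{k-2}$, then $f_k(3,n)\le m^m$.
\end{theorem}

\begin{proof}
Take a coloring of $\binom{[m^m]}{k}$ with no blue $n$-set. We run the process with $q=m$ while growing a set $T$, initially empty. (This set comes from the strategy in~\cite{MS}.) At step $i$, label $u$ by some $(k-2)$-set $S\subset T$ for which $S\cup\{v_i,u\}$ is red, or by $*$ if there is none. If $*$ wins, add $v_i$ to $T$.

The set $T$ is always blue. Indeed, if $v_i<v_j$ are the two largest vertices of an edge in $T$, then the other $k-2$ were in $T$ at step $i$, and $v_j$ was labeled $*$ at that step. Hence $|T|<n$ throughout, and at most $1+\binom{n}{k-2}\le q$ labels are ever used.

The label $*$ wins fewer than $n$ times, so more than $\binom n{k-2}$ steps are won by $(k-2)$-subsets of the final set $T$. Thus some $S$ wins two steps $i<j$. By (\ref{win}), the edges
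$$S\cup\{v_i,v_j\},\qquad S\cup\{v_i,v_{m+1}\},\qquad S\cup\{v_j,v_{m+1}\}$$
are red, and their union is $3$-red.
\end{proof}

\begin{theorem}\label{upstep}
If $4\le t\le k$ and $m=f_{k-1}(t-1,n)$, then $f_k(t,n)\le 2^{m^{k-1}}$.
\end{theorem}

\begin{proof}
Let $q=2^{m^{k-2}}$ and let $\chi$ be a coloring of $\binom{[q^m]}{k}$. At step $i$, label $u$ by the list of colors $\chi(S\cup\{v_i,u\})$, where $S$ runs over the $(k-2)$-subsets of $\{v_1,\ldots,v_{i-1}\}$. Color the $(k-1)$-subsets $A$ of $\{v_1,\ldots,v_m\}$ by $\phi(A)=\chi(A\cup\{v_{m+1}\})$. By (\ref{win}), we have $\chi(e)=\phi(e-\max e)$ for every edge $e\subset\{v_1,\ldots,v_m\}$.

So an $n$-set that is blue under $\phi$ is blue under $\chi$. If there is none, then some $k$-set $Z$ is $(t-1)$-red under $\phi$. Now $Z\cup\{v_{m+1}\}$ has at least $t-1$ red edges through $v_{m+1}$, and $Z$ itself is red because $\chi(Z)=\phi(Z-\max Z)$. Hence this set is $t$-red.
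\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
We show that $f_k(t,n)\le\twr_{t-1}(O(n^{k-t+1}\log n))$ for $3\le t\le k$, by induction on $t$. Theorem~\ref{up3} is the case $t=3$. Theorem~\ref{upstep} gives the inductive step, since $k-t$ is unchanged and $\twr_h(x)^{k-1}\le\twr_h((k-1)x)$ for $h\ge2$ and $x\ge1$.
\end{proof}

\section{The lower bound}

The induction starts at $t=3$. The coloring below is that of~\cite[Theorem 6]{MS}, with positions recorded modulo $2$.

\begin{theorem}\label{base}
If $k\ge3$, then $r_k(k+1,3;n)>2^{cn^{k-2}}$, where $c=(2k)^{-k}$.
\end{theorem}

\begin{proof}
Let $N=\lfloor\exp(2^{-k}\binom nk/n^2)\rfloor$, and give each $(k-1)$-subset $S$ of $[N]$ an independent uniform sign $\sigma(S)$. Color $e=\{a_1<\cdots<a_k\}$ red if $\sigma(e-a_i)=(-1)^i$ for every $i$, and blue otherwise.

Let $Y=\{a_1<\cdots<a_{k+1}\}$. If $Y-a_i$ and $Y-a_j$ are red, where $i<j$, then $\sigma(Y-a_i-a_j)$ equals both $(-1)^{j-1}$ and $(-1)^i$. So $i$ and $j$ have opposite parity, and $Y$ has at most two red edges.

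Given an $n$-set, identify it with $\mathbb Z_n$. At least $\binom nk/n$ of its edges have the same sum. No two of these share a $(k-1)$-subset, so they are red independently, each with probability $2^{-k}$. The $n$-set is therefore blue with probability at most $\exp(-2^{-k}\binom nk/n)\le N^{-n}$. As $\binom Nn<N^n$, some choice of signs leaves no blue $n$-set. Thus $r_k(k+1,3;n)\ge N+1$, and the bound follows from $\binom nk\ge(n/k)^k$.
\end{proof}

For the inductive step, order $V=\{0,1\}^N$ lexicographically. Let $\delta(a,b)$ be the first coordinate in which $a$ and $b$ differ, and for $X\subset V$ let $\Delta(X)=\{\delta(a,b):a,b\in X,\ a\ne b\}$.

A \emph{cluster} of $X$ is a nonempty set consisting of all members of $X$ that begin with a given, possibly empty, string. A cluster of size two is a \emph{cherry}. Two properties are immediate.

\begin{description}
\item[Property A:] Any two clusters of $X$ are nested or disjoint. A cluster of size at least two splits into two clusters, its \emph{halves}, at the first coordinate on which it is not constant. Thus the clusters form a binary tree with root $X$ whose leaves are the singletons.

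\item[Property B:] If $Z\subset X$, then the clusters of $Z$ are the nonempty sets $C\cap Z$, where $C$ is a cluster of $X$.
\end{description}

Call $X$ a \emph{comb} if all its triples $a<b<c$ satisfy $\delta(a,b)<\delta(b,c)$, or all satisfy $\delta(a,b)>\delta(b,c)$. Subsets of combs are combs. Since $\delta(a,b)<\delta(b,c)$ implies $\delta(a,c)=\delta(a,b)$ for any three distinct strings, combs have the following description.

\begin{description}
\item[Property C:] A set is a comb if and only if it can be listed as $x_1,\ldots,x_m$, in increasing or decreasing order, so that for some $d_1<\cdots<d_{m-1}$ we have $\delta(x_i,x_j)=d_i$ whenever $i<j$. In this case each $\{x_i,\ldots,x_m\}$ is a cluster.
\end{description}

Finally, call a $k$-set $e\subset V$ \emph{paired} if every cluster $C$ of $e$ with $1<|C|<k$ has even size.

\begin{theorem}\label{stepup}
If $k\ge6$ and $4\le t\le k+1$, then $r_k(k+1,t;2kn)>2^{r_{k-1}(k,t-1;n)-1}$.
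\end{theorem}

\begin{proof}
Let $N=r_{k-1}(k,t-1;n)-1$. Fix a coloring $\phi$ of $\binom{[N]}{k-1}$ with no blue $n$-set and with at most $t-2$ red edges in every $k$-set. Color a $k$-set $e\subset V=\{0,1\}^N$ red if
\begin{itemize}
\item $e$ is paired, or
\item $e$ is a comb and $\phi(\Delta(e))$ is red,
\end{itemize}
and blue otherwise. Note that $|\Delta(e)|=k-1$ when $e$ is a comb, by Property C.

\medskip
\noindent{\bf There is no blue set of size $2kn$.} Suppose that $X$ is one. Then $X$ contains no comb $x_1,\ldots,x_{n+1}$. Otherwise, for each $(k-1)$-set $I\subset[n]$, the blue edge $e=\{x_i:i\in I\}\cup\{x_{n+1}\}$ would be a comb with $\Delta(e)=\{d_i:i\in I\}$, and so $\{d_1,\ldots,d_n\}$ would be blue under $\phi$.

This bounds the depth of the tree of $X$. Let $C_1\supset\cdots\supset C_r$ be the clusters of size at least two that contain a given $x\in X$, and pick $y_i$ in the half of $C_i$ that avoids $x$. For $i<j$, the points $y_j$ and $x$ both lie in the other half of $C_i$. Hence $\delta(y_i,y_j)=\delta(y_i,x)$, this value increases with $i$, and $y_i<y_j$ exactly when $y_i<x$. By Property C, the $y_i$ below $x$ form a comb together with $x$, and so do the $y_i$ above $x$. Therefore $r\le 2n-2$.

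Let $Z$ be a half of $X$ with $|Z|\ge kn$. There are $|Z|-1$ clusters of size at least two inside $Z$. Each contains a cherry, and each cherry lies in at most $2n-2$ of them. So $Z$ contains at least $(kn-1)/(2n-2)\ge k/2$ cherries. Let $e$ be the union of $\lfloor k/2\rfloor$ of them, together with one point of $X\setminus Z$ if $k$ is odd. If $C$ is a cluster of $X$ with $1<|C\cap e|<k$, then $C$ lies in a half of $X$, which must be $Z$, and $C$ contains every cherry that it meets. So $|C\cap e|$ is even. Thus $e$ is paired, hence red, a contradiction.

\medskip
\noindent{\bf Every $(k+1)$-set has fewer than $t$ red edges.} Fix a $(k+1)$-set $Y\subset V$.

\begin{claim}\label{three}
At most three edges in $Y$ are paired.
\end{claim}

\begin{proof}
Let $G=\{v\in Y: Y-v\text{ is paired}\}$, and suppose that $|G|\ge4$. If $C$ is a cluster of $Y$ with $3\le|C|\le k-1$, then $|C-v|$ is even for all $v\in G$, by Property B. Consequently,
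\begin{equation}\label{parity}
\text{if such a cluster meets $G$, then it has odd size and contains all of $G$.}
\end{equation}
Let $D$ be a minimal cluster containing at least three points of $G$. Each half of $D$ contains one or two points of $G$. It therefore misses at least two, so has size at most $k-1$, and then (\ref{parity}) shows that it has size at most two. Hence $|D|\in\{3,4\}$. Applying (\ref{parity}) to $D$ gives $|D|=3$ and $G\subset D$, a contradiction.
\end{proof}

\begin{claim}\label{mix}
If $Y-u$ is a comb and $v\in Y-u$, then $Y-v$ is not paired.
\end{claim}

\begin{proof}
The comb $Y-u-v$ has clusters of sizes $3$ and $4$, one inside the other. By Properties A and B, there are clusters $A\subset B$ of $Y-v$ with $|A-u|=3$ and $|B-u|=4$. Either $u\notin A$ and $|A|=3$, or $u\in A$ and $|B|=5$. Both sizes are odd and less than $k$.
\end{proof}

Now suppose that $Y$ has at least $t\ge4$ red edges. If one of them is paired, then by Claim~\ref{mix} all of them are, contrary to Claim~\ref{three}. So each red edge $e$ is a comb with $\phi(\Delta(e))$ red. Any two of these combs share a triple, so they have the same direction. As there are at least four of them, every triple of $Y$ lies in one. Hence $Y$ is itself a comb $x_1,\ldots,x_{k+1}$, with $\Delta(Y)=\{d_1,\ldots,d_k\}$. By Property C,
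$$\Delta(Y-x_i)=\Delta(Y)-d_i\quad(1\le i\le k),\qquad \Delta(Y-x_{k+1})=\Delta(Y)-d_k.$$
Only the last two of these $k+1$ sets coincide. So the $k$-set $\Delta(Y)$ has at least $t-1$ red edges under $\phi$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
We prove the bound for $3\le t\le k-2$ by induction on $t$. Theorem~\ref{base} is the case $t=3$. If $4\le t\le k-2$, then $k\ge6$. Put $m=\lfloor n/(2k)\rfloor$. Theorem~\ref{stepup} and the inductive hypothesis for $(k-1,t-1)$ give constants $c_0,c>0$ such that, for large $n$,
$$r_k(k+1,t;n)>2^{r_{k-1}(k,t-1;m)-1}\ge 2^{\twr_{t-2}(c_0m^{k-t+1})-1}\ge\twr_{t-1}(c\,n^{k-t+1}).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLW} H. Bai, X. Hu, K. Liu and G. Wang, Hypergraph Ramsey numbers via oriented palette constructions, arXiv:2611.30248.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Hypergraph Ramsey numbers, \emph{J. Amer. Math. Soc.} 23 (2010), 247--266.

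\bibitem{EH} P. Erd\H os and A. Hajnal, On Ramsey like theorems. Problems and results, in \emph{Combinatorics (Oxford, 1972)}, Inst. Math. Appl., 1972, 123--140.

\bibitem{EHR} P. Erd\H os, A. Hajnal and R. Rado, Partition relations for cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 93--196.

\bibitem{ER} P. Erd\H os and R. Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{FH} J. Fox and X. He, Independent sets in hypergraphs with a forbidden link, \emph{Proc. London Math. Soc.} 123 (2021), 384--409.

\bibitem{HNWY} X. He, J. Nie, Y. Wigderson and H.-H. H. Yu, Off-diagonal Ramsey numbers for linear hypergraphs, arXiv:2507.05641.

\bibitem{MS} D. Mubayi and A. Suk, The Erd\H os--Hajnal hypergraph Ramsey problem, \emph{J. Eur. Math. Soc.} 22 (2020), 1247--1259; arXiv:1602.08716.

\bibitem{MSZ} D. Mubayi, A. Suk and E. Zhu, A note on the Erd\H os--Hajnal hypergraph Ramsey problem, arXiv:2003.00074.

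\bibitem{MP} E. Mulrenin and C. Pohoata, On some off-diagonal hypergraph Ramsey problems, arXiv:2611.32594.

\bibitem{RRSSS} C. Reiher, V. R\"odl, M. Sales, K. Sames and M. Schacht, On quantitative aspects of a canonisation theorem for edge-orderings, arXiv:2012.09256.

\end{thebibliography}

\end{document}
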